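\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\rank}{rank}

\title[Sparse multiples and Vandermonde determinants]
{Sparse multiples of polynomials and generalized Vandermonde determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Posner and Rumsey conjectured that a polynomial which divides infinitely many
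standard $k$-nomials divides a polynomial of degree less than $k$ in some power
of the variable. Gy\H{o}ry and Schinzel proved this for $k=3$ and disproved it
for $k\geq 4$.

We prove a corrected form of the conjecture for all $k$. If an irreducible
polynomial divides more than $\exp((k!)^{10})$ standard $k$-nomials of minimal
support, then it divides a polynomial of degree at most $k(k-1)/2$ in a power of
the variable. No hypothesis on the Galois group is needed. This follows from an
extension to all $k$ of the theorem of Bilu and Luca on trinomials with given
roots. We also decide a conjecture of Schlickewei and Viola on the integer zeros
of generalized Vandermonde determinants of order $k$: it is true for $k\leq 4$
and false for every $k\geq 5$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

We begin with irreducible polynomials over $\Q$. Arbitrary sets of roots, and
arbitrary fields of characteristic $0$, are treated in Section \ref{s3}.

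A \emph{standard $k$-nomial} is a polynomial
\begin{equation}\label{1.1}
f=a_1X^{y_1}+\cdots +a_kX^{y_k},\qquad
y_1>\cdots >y_k=0,\quad a_1=1,\quad a_2\cdots a_k\neq 0 .
\end{equation}
The \emph{support} of a polynomial is the set of exponents that occur in it with
a non-zero coefficient. Two non-zero numbers are called \emph{equivalent} if
their quotient is a root of unity. For a polynomial $P$ with $P(0)\neq 0$, let
$e(P)$ be the number of equivalence classes among its roots. If $P$ is
squarefree, then $e(P)$ is the least degree of a non-zero polynomial $Q$ such
that $P$ divides $Q(X^r)$ for some $r\geq 1$.

Our subject is the divisibility relation
\begin{equation}\label{1.2}
P\mid f\quad\text{in standard $k$-nomials } f,
\end{equation}
where $P$ is given, and both the exponents and the coefficients of $f$ are
unknown. Posner and Rumsey \cite{PR} conjectured in 1965 that \eqref{1.2} can
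have infinitely many solutions only if $P$ divides a non-zero polynomial of
degree less than $k$ in some $X^r$. Gy\H{o}ry and Schinzel \cite{GS} proved this
for $k=3$. In that case Schlickewei and Viola \cite{SV1} bounded the number of
solutions in terms of $\deg P$ when $e(P)\geq 3$. Bilu and Luca \cite{BL} showed
that the number of trinomials vanishing at three given pairwise inequivalent
complex numbers is bounded by an absolute constant.

For $k\geq 4$ the conjecture was disproved in \cite{GS}. What should replace it
has been investigated by Hajdu \cite{H}, Schlickewei and Viola \cite{SV2}, and
Hajdu and Tijdeman \cite{HT1,HT2}. The positive results known to us concern
small $k$, or polynomials whose Galois group is large.

One source of solutions of \eqref{1.2} has nothing to do with $e(P)$: shifts of
shorter multiples of $P$ can be added together. The following notion removes it.

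\medskip\noindent
{\bf Definition.} A non-zero multiple $f$ of $P$ is \emph{minimal} if no
non-zero multiple of $P$ has its support strictly contained in that of $f$.
\medskip

By induction on the size of the support, every multiple of $P$ is a sum of
minimal multiples whose supports lie in its own. So the minimal multiples
determine all the others. Throughout the paper, $k\geq 3$ and
\[
c(k):=\exp\big((k!)^{10}\big).
\]

\begin{theorem}\label{T1.1}
Let $P\in\Q[X]$ be irreducible with $P(0)\neq 0$. Suppose that more than $c(k)$
standard $k$-nomials in $\Q[X]$ are minimal multiples of $P$.
\\[0.1cm]
{\bf (i)} We have $e(P)\leq k(k-1)/2$.
\\[0.1cm]
{\bf (ii)} If $k\leq 4$, or $\deg P$ is a prime, or the Galois group of $P$ is
doubly transitive, then $e(P)\leq k-1$.
\end{theorem}

The bound in (ii) is the one predicted by Posner and Rumsey. It does not hold in
general, even for minimal multiples of irreducible polynomials.

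\begin{theorem}\label{T1.2}
Let $k\geq 6$ and $k\equiv 2\pmod 4$. There are infinitely many monic
irreducible $P\in\Z[X]$ with $\deg P=e(P)=k$, each of which has infinitely many
standard $k$-nomials among its minimal multiples.
\end{theorem}

Section \ref{s2} contains our results on the conjecture of Schlickewei and
Viola. Section \ref{s3} contains the general form of Theorem \ref{T1.1} and a
criterion for the existence of infinitely many multiples with at most $k$ terms.
The tools are collected in Sections \ref{s4} and \ref{s5}, and the theorems are
proved in Sections \ref{s6}--\ref{s8}.

As in the work on trinomials cited above, we eliminate the coefficients of $f$
by using several roots of $P$, and regard the resulting determinants as unit
equations. Too many solutions lead to an identity in an auxiliary variable $T$.
This step goes back to Laurent \cite{L}. Comparing the extreme powers of $T$ in
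such an identity is a device used, for instance, in \cite[Section 8]{BEG}. The
new step is to apply the comparison to a vector in the kernel of the matrix,
instead of to its minors (Proposition \ref{P5.1}). In this way we never have to
know which terms of a determinant cancel.

Two questions remain open. We do not know whether the bound in Theorem
\ref{T1.1} (i) can be made linear in $k$. Further, our proofs bound the number of
solutions, but give no method to find them.

We close this section with the idea behind Theorem \ref{T1.2} for $k=6$. Let
$\la$ be a positive integer for which
\[
P=X^6-X^4-\la X^3+X^2-1
\]
is irreducible, and let $\al$ be a root of $P$. Then
$\al^4-\al^{-4}=\la(\al+\al^{-1})$, and $\al\mapsto -1/\al$ defines an
automorphism of $\Q(\al)$ with a cubic fixed field. For odd $t$, this field
contains the four numbers
\[
1,\qquad \al-\al^{-1},\qquad \al^4-\la\al,\qquad \al^t-\al^{-t}.
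\]
Hence for every odd $t\geq 5$ there is a linear relation over $\Q$ between the
six powers $\al^y$ with $y\in\{0,\pm1,4,\pm t\}$. In Section \ref{s8} we show
that it yields a minimal multiple with six terms if $\la$, and then $t$, are
large enough.

\section{Application to generalized Vandermonde determinants}\label{s2}

Let $L$ be an algebraically closed field of characteristic $0$. Given
$\al_1,\ldots,\al_n\in L^*$ and $\by=(y_1,\ldots,y_k)\in\Z^k$, we put
\begin{equation}\label{2.1}
V(\by):=\big(\al_i^{y_j}\big)_{1\leq i\leq n,\ 1\leq j\leq k}.
\end{equation}
The kernel of $V(\by)$ consists of the vectors $\ba=(a_1,\ldots,a_k)$ for which
$\sum_j a_jX^{y_j}$ vanishes at $\al_1,\ldots,\al_n$.

Now let $n=k$, let $\al_1,\ldots,\al_k$ be pairwise inequivalent, and consider
\begin{equation}\label{2.2}
\det V(\by)=0\quad\text{in }\by\in\Z^k\text{ with }y_k=0 .
\end{equation}
We call a solution \emph{admissible} if every $(k-1)\times k$ submatrix and
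every $k\times(k-1)$ submatrix of $V(\by)$ has rank $k-1$. This means that
$V(\by)$ has rank $k-1$, and that neither the relation between its rows nor the
relation between its columns has a zero coefficient. By considering the adjugate
matrix, one sees that it also means that all minors of order $k-1$ are non-zero.

Schlickewei and Viola \cite{SV3} bounded, in terms of $k$ alone, the number of
solutions of \eqref{2.2} for which the proper minors of \emph{all} orders are
non-zero. They conjectured that there is such a bound for the admissible
solutions.\footnote{This formulation, like the summary of the papers before 2010
in Section \ref{s1}, is given from memory and has not been checked against the
originals. No proof below depends on these accounts.}

We say that $\al_1,\ldots,\al_k$ have \emph{independent quotients} if
$\al_2/\al_1,\ldots,\al_k/\al_1$ are multiplicatively independent. This does not
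depend on the numbering.

\begin{theorem}\label{T2.1}
Let $\al_1,\ldots,\al_k\in L^*$ be pairwise inequivalent. Equation \eqref{2.2}
has at most $c(k)$ admissible solutions in each of the following cases:
\\[0.1cm]
{\bf (i)} $k\leq 4$;
\\
{\bf (ii)} $\al_1,\ldots,\al_k$ have independent quotients;
\\
{\bf (iii)} the number of admissible solutions is finite.
\end{theorem}

\begin{theorem}\label{T2.2}
For every $k\geq 5$ there are algebraic numbers $\al_1,\ldots,\al_k\in\C^*$ with
pairwise distinct absolute values for which \eqref{2.2} has infinitely many
admissible solutions.
\end{theorem}

Thus the conjecture holds precisely for $k\leq 4$.

\section{Results over fields of characteristic zero}\label{s3}

Let $K$ be a field of characteristic $0$ with algebraic closure $L$. We say that
the $k$-nomial \eqref{1.1} \emph{vanishes non-degenerately} at $\al\in L^*$ if
$f(\al)=0$ and
\[
\sum_{j\in J}a_j\al^{y_j}\neq 0\quad
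\text{for every non-empty proper subset $J$ of }\{1,\ldots,k\}.
\]
A trinomial does so at each of its roots. Hence the case $k=3$ of our main
theorem is the result of Bilu and Luca mentioned in Section \ref{s1}.

\begin{theorem}\label{T3.1}
Let $\al_1,\ldots,\al_n\in L^*$ be pairwise inequivalent. Assume one of the
following:
\\[0.1cm]
{\bf (i)} $n>k(k-1)/2$;
\\
{\bf (ii)} $n=k$, and $\al_1,\ldots,\al_k$ have independent quotients;
\\
{\bf (iii)} $n=k\leq 4$.
\\[0.1cm]
Then the standard $k$-nomials in $L[X]$ that vanish non-degenerately at each of
$\al_1,\ldots,\al_n$ have at most $c(k)$ different supports.
\end{theorem}

Non-degeneracy cannot be dropped. Every circle $|X|=\rho$ contains at most two
of the $m$ roots of $X^m-X-1$, so these roots lie in at least $m/2$ classes. Yet
they are all roots of the $6$-nomials $(X^t+1)(X^m-X-1)$, $t>m$.

\begin{corollary}\label{C3.2}
Theorem \ref{T1.1} holds with $K$ in place of $\Q$.
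\end{corollary}

Finally, we consider all sparse multiples, minimal or not. Let $S_k(P)$ be the
set of monic multiples of $P$ in $K[X]$ that have a non-zero constant term and
at most $k$ terms. The next result is a criterion of the kind studied by Hajdu
and Tijdeman \cite{HT1,HT2}.

\begin{theorem}\label{T3.3}
Let $P\in K[X]$ be non-constant and squarefree, with $P(0)\neq 0$. Assume either
that $e(P_1)>k(k-1)/2$ for every irreducible factor $P_1$ of $P$, or that $P$ is
irreducible and one of the three conditions in Theorem \ref{T1.1} (ii) holds.
Then $S_k(P)$ is infinite if and only if at least one of the following holds:
\\[0.1cm]
{\bf (A)} $e(P)<k$;
\\
{\bf (B)} some set of $k$ integers contains the supports of two linearly
independent multiples of $P$.
\end{theorem}

\section{Linear equations in multiplicative groups}\label{s4}

The Diophantine input for our upper bounds is the theorem of Evertse,
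Schlickewei and Schmidt \cite{ESS}, with the estimate of Amoroso and Viada.

\begin{lemma}\label{L4.1}
Let $b_1,\ldots,b_s\in L^*$, and let $\Gamma$ be a subgroup of $(L^*)^s$ of
finite rank $\rho$. The equation
\[
b_1x_1+\cdots+b_sx_s=1\quad\text{in }(x_1,\ldots,x_s)\in\Gamma
\]
has at most $(8s)^{4s^4(s+\rho+1)}$ solutions for which no non-empty subsum of
the left-hand side vanishes.
\end{lemma}

\begin{proof}
This is \cite[Theorem 6.2]{AV}.
\end{proof}

For the examples we need the following case of the Skolem--Mahler--Lech theorem.

\begin{lemma}\label{L4.2}
Let $\gamma_1,\ldots,\gamma_s\in L^*$ be pairwise inequivalent, and let
$b_1,\ldots,b_s\in L$ be not all zero. Then
$b_1\gamma_1^t+\cdots+b_s\gamma_s^t=0$ for only finitely many $t\in\Z$.
\end{lemma}

\begin{proof}
See for instance \cite[Theorem 1.2]{ESS}.
\end{proof}

Let $\al_1,\ldots,\al_n\in L^*$ be arbitrary, and let $G$ be the group they
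generate. For $\by,\bz\in\Z^k$ and a homomorphism $w:G\to\Z$ we define the
matrix
\begin{equation}\label{4.1}
M(T):=\big(\al_i^{y_j}\,T^{w(\al_i)z_j}\big)_{1\leq i\leq n,\ 1\leq j\leq k}
\end{equation}
over $L[T,T^{-1}]$. Note that $M(1)=V(\by)$.

\begin{lemma}\label{L4.3}
There is a partition of $\Z^k$ into finitely many parts with the following
property. Let $\by,\by'$ lie in the same part, put $\bz:=\by'-\by$, and suppose
that some minor of $V(\by)$ vanishes. Then
\\[0.1cm]
{\bf (i)} the corresponding minor of $V(\by+t\bz)$ vanishes for all $t\in\Z$;
\\
{\bf (ii)} the corresponding minor of $M(T)$ vanishes identically, for every $w$.
\\[0.1cm]
If $n\leq k(k-1)/2+1$, then at most $c(k)$ parts are needed.
\end{lemma}

\begin{proof}
Put $N:=k!$, so that $N\geq 6$. Fix a minor $\Delta$. Its expansion has the shape
\[
\Delta(\by)=\sum_{\pi}\varepsilon_\pi\chi_\pi(\by),
\]
with at most $N$ terms, where $\varepsilon_\pi=\pm1$ and the
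$\chi_\pi:\Z^k\to G$ are homomorphisms.

We attach a label to each $\by\in\Z^k$. All $\by$ with $\Delta(\by)\neq 0$ get
the same label. If $\Delta(\by)=0$, we split the set of indices $\pi$ into
blocks $B$, each of which gives a vanishing sum without vanishing proper
subsums. Let $\pi_B$ be the first element of $B$ in some fixed ordering. The
label of $\by$ consists of the blocks together with the tuples
\begin{equation}\label{4.2}
\big(\chi_\pi(\by)/\chi_{\pi_B}(\by)\big)_{\pi\in B\setminus\{\pi_B\}} .
\end{equation}
The tuple \eqref{4.2} lies in a group of rank at most $k$ that depends only on
$B$. It solves the equation
$\sum_{\pi\neq\pi_B}(-\varepsilon_\pi/\varepsilon_{\pi_B})x_\pi=1$ without
vanishing subsums. As $|B|+k\leq 2N$, Lemma \ref{L4.1} leaves at most
$(8N)^{8N(|B|-1)^4}$ possibilities for it. There are at most $N^N$ ways to
choose the blocks, and $\sum_B(|B|-1)^4\leq (N-1)^4$. So the number of labels is
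at most
\[
1+N^N(8N)^{8N(N-1)^4}\leq (8N)^{8N^5}\leq\exp(N^7).
\]

We put two vectors in the same part if they have the same label for every minor.
There are fewer than $\binom{n+k}{k}$ minors. If $n\leq k(k-1)/2+1$, then
$n+k\leq k^2$. Since $k^k\leq N^2$, we get
$\binom{n+k}{k}\leq k^{2k}/N\leq N^3$. In that case there are at most
$\exp(N^{10})=c(k)$ parts.

Let $\by,\by'$ lie in the same part, and let $\Delta(\by)=0$. The tuples
\eqref{4.2} for $\by$ and $\by'$ agree, so $\chi_\pi(\bz)$ has a common value
$\gamma_B$ for all $\pi\in B$. The minors in (i) and (ii) are therefore
\[
\sum_B\gamma_B^{\,t}\sum_{\pi\in B}\varepsilon_\pi\chi_\pi(\by)
\qquad\text{and}\qquad
\sum_BT^{w(\gamma_B)}\sum_{\pi\in B}\varepsilon_\pi\chi_\pi(\by),
\]
and all inner sums are zero.
\end{proof}

\section{Auxiliary results on the matrix $M(T)$}\label{s5}

In this section $\by,\by'$ lie in the same part of the partition of Lemma
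\ref{L4.3}, and $\bz=\by'-\by$. By part (ii) of that lemma and the equality
$M(1)=V(\by)$, we have for every $w$
\begin{equation}\label{5.1}
\rank_{L(T)}M(T)=\rank V(\by).
\end{equation}
Let $\zeta_1,\ldots,\zeta_q$ be the distinct values among $z_1,\ldots,z_k$. We
call the sets $J_\nu:=\{j: z_j=\zeta_\nu\}$ the \emph{clusters}. The
\emph{cluster sums} of $\ba\in L^k$ at $\al_i$ are the numbers
\[
\sum_{j\in J_\nu}a_j\al_i^{y_j}\qquad(\nu=1,\ldots,q).
\]
We call $w$ \emph{separating} if $w(\al_i)\neq w(\al_h)$ whenever $\al_i,\al_h$
are inequivalent. Such $w$ exist, because $G$ modulo torsion is a free abelian
group of finite rank.

\begin{proposition}\label{P5.1}
Let $\ba\in\ker V(\by)$. The numbers $\al_i$ at which $\ba$ has a non-zero
cluster sum lie in at most $k(k-1)/2$ equivalence classes.
\end{proposition}

\begin{proof}
Choose a separating $w$. We first construct $\ba(T)\in L[T,T^{-1}]^k$ with
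\begin{equation}\label{5.2}
M(T)\ba(T)=0,\qquad \ba(1)=\ba .
\end{equation}
Let $\rho=\rank V(\by)$. Choose a $\rho\times\rho$ submatrix of $M(T)$ whose
determinant $\delta(T)$ satisfies $\delta(1)\neq 0$. Give the value $a_j$ to
each unknown whose column lies outside this submatrix. Solve the $\rho$
equations belonging to its rows for the other unknowns, by Cramer's rule. The
solution has denominator $\delta(T)$, and by uniqueness it equals $\ba$ at
$T=1$. By \eqref{5.1} it satisfies the remaining equations as well. Multiplying
it by $\delta(T)/\delta(1)$ we obtain \eqref{5.2}.

Let $E_\nu$ be the $L$-vector space spanned by the $a_j(T)$ with $j\in J_\nu$.
Let $D_\nu$ be the set of degrees of its non-zero elements, where the degree of
a Laurent polynomial is its largest exponent. Elements of different degrees are
linearly independent, so
\[
|D_\nu|\leq\dim E_\nu\leq |J_\nu| .
\]
The $i$-th equation in \eqref{5.2} reads
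\begin{equation}\label{5.3}
\sum_{\nu=1}^q F_{i\nu}(T)\,T^{w(\al_i)\zeta_\nu}=0,\qquad
F_{i\nu}(T):=\sum_{j\in J_\nu}\al_i^{y_j}a_j(T)\in E_\nu .
\end{equation}
The cluster sums at $\al_i$ are the numbers $F_{i\nu}(1)$. If one of them is
non-zero, then \eqref{5.3} has a non-zero term, and so it has two non-zero terms
of the same degree. Hence there are $\nu<\mu$, $d\in D_\nu$ and $d'\in D_\mu$
with
\[
w(\al_i)=\frac{d-d'}{\zeta_\mu-\zeta_\nu}.
\]
The sets $D_\nu$ do not depend on $i$. So the right-hand side takes at most
$\sum_{\nu<\mu}|J_\nu||J_\mu|\leq k(k-1)/2$ values. Since $w$ is separating, the
proposition follows.
\end{proof}

\begin{lemma}\label{L5.2}
Let $n=k$, and let $\al_1,\ldots,\al_k$ have independent quotients. Suppose that
the $h$-th row of $V(\by)$ is a linear combination of the other rows. Then for
every $\ba\in\ker V(\by)$, all cluster sums of $\ba$ at $\al_h$ vanish.
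\end{lemma}

\begin{proof}
Fix $l\neq h$. The quotients $\al_i/\al_l$ $(i\neq l)$ form a basis of a free
subgroup of $G$. Send $\al_h/\al_l$ to $1$ and the other basis elements to $0$,
extend this to a homomorphism $G\to\Q$, and clear denominators. We obtain
$w:G\to\Z$ and integers $b$ and $b'\neq 0$ such that $w(\al_i)=b$ for $i\neq h$
and $w(\al_h)=b+b'$.

Divide the $j$-th column of $M(T)$ by $T^{bz_j}$. The rows with $i\neq h$ become
those of $V(\by)$, and the $h$-th row becomes $(\al_h^{y_j}T^{b'z_j})_j$. By
\eqref{5.1} and the hypothesis, this last row is an $L(T)$-linear combination of
the others. Therefore $\sum_ja_j\al_h^{y_j}T^{b'z_j}=0$. The coefficients of
this Laurent polynomial are the cluster sums.
\end{proof}

\begin{lemma}\label{L5.3}
Let $\al_1,\ldots,\al_n$ be pairwise inequivalent, let $w$ be separating, and
let $y_1,\ldots,y_k$ be distinct.
\\[0.1cm]
{\bf (i)} A square submatrix of $M(T)$ that takes at most two columns from each
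cluster is non-singular.
\\[0.1cm]
{\bf (ii)} If $n=k\leq 4$ and $q\geq 2$, then every vector in $\ker V(\by)$ has
a zero coordinate.
\end{lemma}

\begin{proof}
(i) Order the rows of the submatrix by increasing $w(\al_i)$ and its columns by
non-decreasing $z_j$. In the determinant, the term belonging to a permutation
$\pi$ has degree $\sum_iw(\al_i)z_{\pi(i)}$. This is maximal precisely when the
sequence $z_{\pi(i)}$ is non-decreasing, since otherwise a transposition
increases it. So the coefficient of the highest possible power of $T$ is a
product of minors of $V(\by)$, one for each cluster that occurs. These minors
have order $1$ or $2$. They are non-zero, because
$(\al_i/\al_h)^{y_j-y_l}\neq 1$ for $i\neq h$ and $j\neq l$.

(ii) Suppose that $\ba\in\ker V(\by)$ has no zero coordinate. Then $\det M(T)=0$
by \eqref{5.1}. By (i), some cluster has at least three elements. So $k=4$, and
we may assume that $J_1=\{1,2,3\}$ and $J_2=\{4\}$. Expansion along the last
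column gives
\[
0=T^{-\zeta_1(w(\al_1)+\cdots+w(\al_4))}\det M(T)
=\sum_{i=1}^4\pm\,\al_i^{y_4}\Delta_i\,T^{(\zeta_2-\zeta_1)w(\al_i)},
\]
where the $\Delta_i$ are the minors of order $3$ in the first three columns of
$V(\by)$. The four exponents are distinct, so all $\Delta_i$ vanish. Hence the
first three columns of $V(\by)$ span a space of dimension at most $2$. This
space contains the fourth column, as $a_4\neq 0$. By \eqref{5.1}, $M(T)$ has
rank at most $2$. This contradicts (i), applied to the columns $2,3,4$.
\end{proof}

\section{Proofs of Theorems \ref{T3.1}, \ref{T1.1} and \ref{T3.3}}\label{s6}

We shall repeatedly use the following remark. If $\by\neq\by'$ and
$y_k=y_k'=0$, then $\bz\neq 0$ and $z_k=0$, so there are at least two clusters.

\begin{proof}[Proof of Theorem \ref{T3.1}]
In case (i) we discard some of the $\al_i$ so that $n=k(k-1)/2+1$. Then in all
three cases Lemma \ref{L4.3} gives a partition into at most $c(k)$ parts.
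Suppose that there are more than $c(k)$ supports. Then two different exponent
vectors $\by,\by'$ lie in the same part. Let $\ba$ be the coefficient vector of
a $k$-nomial with exponent vector $\by$ that vanishes non-degenerately at all
$\al_i$. Then $\ba\in\ker V(\by)$. As there are at least two clusters, all
cluster sums of $\ba$, at every $\al_i$, are non-zero.

In case (i) this contradicts Proposition \ref{P5.1}. In case (ii) the square
matrix $V(\by)$ is singular, so one of its rows is a combination of the others,
and we contradict Lemma \ref{L5.2}. In case (iii) we contradict Lemma \ref{L5.3}
(ii), since $\ba$ has no zero coordinate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C3.2} and Theorem \ref{T1.1}]
Let the standard $k$-nomial $f\in K[X]$ be a minimal multiple of $P$. If a
non-empty proper subsum of $f$ vanished at a root of $P$, it would be divisible
by $P$, since $P$ is irreducible. So $f$ vanishes non-degenerately at all roots
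of $P$. Further, $f$ is determined by its support, because the difference of two
monic multiples with that support has a smaller support. Hence more than $c(k)$
supports occur. Theorem \ref{T3.1} (i) gives $e(P)\leq k(k-1)/2$, and Theorem
\ref{T3.1} (iii) gives $e(P)\leq k-1$ if $k\leq 4$.

Let $\al_1,\ldots,\al_d$ be the roots of $P$. Assume that $d$ is a prime or that
the Galois group is doubly transitive. Then this group acts irreducibly on
\[
H:=\{(m_1,\ldots,m_d)\in\Q^d: m_1+\cdots+m_d=0\}.
\]
For doubly transitive groups this is a standard fact. If $d$ is a prime, the
group contains a $d$-cycle, whose characteristic polynomial on $H$ is the
irreducible polynomial $X^{d-1}+\cdots+X+1$.

The integer vectors in $H$ with $\prod_i\al_i^{m_i}=1$ span an invariant
subspace, which must be $H$ or $0$. In the first case $e(P)=1$. In the second
case any $k$ of the roots have independent quotients, and Theorem \ref{T3.1}
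(ii) forces $d<k$. In both cases $e(P)\leq k-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3.3}]
Assume (A). Then $P$ divides $Q(X^r)$ for some $r\geq 1$ and some $Q\in K[X]$ of
degree $e=e(P)<k$ with $Q(0)\neq 0$. For $m\geq e$, let $R_m$ be the remainder
of $X^m$ on division by $Q$. It is non-zero and has degree less than $e$.
Dividing $X^{rm}-R_m(X^r)$ by a power of $X$, we get an element of $S_k(P)$ of
degree greater than $r(m-e)$. So $S_k(P)$ is infinite.

Assume (B), and let $f,g$ be the two multiples. The polynomials $f+bg$
$(b\in K)$ are pairwise non-proportional, and they have bounded degree and at
most $k$ terms. Infinitely many of them vanish to the same order at $0$. After
normalization, these give infinitely many elements of $S_k(P)$.

Now assume that (A) and (B) both fail. Then every element of $S_k(P)$ is a
minimal multiple. It has at least three terms, since the roots of a binomial
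with non-zero constant term are all equivalent. So it suffices to show that for
each $l$ with $3\leq l\leq k$, only finitely many standard $l$-nomials are
minimal multiples of $P$. Under the second assumption of the theorem this
follows from Corollary \ref{C3.2}, as $e(P)\geq k\geq l$.

Under the first assumption, apply Lemma \ref{L4.3} to all roots of $P$, with $l$
in place of $k$. Suppose that there are infinitely many such $l$-nomials. They
have different supports, and two of them have their exponent vectors $\by,\by'$
in the same part. Let $\ba$ be the coefficient vector of the first, and put
$g:=\sum_{j\in J_1}a_jX^{y_j}\in K[X]$. By Proposition \ref{P5.1}, the
polynomial $g$ vanishes at some root of each irreducible factor of $P$. Since
$P$ is squarefree, it divides $g$. As there are at least two clusters, this
contradicts minimality.
\end{proof}

\section{Proof of Theorem \ref{T2.1}}\label{s7}

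Suppose that \eqref{2.2} has more than $c(k)$ admissible solutions. Then two of
them, say $\by\neq\by'$, lie in the same part of the partition of Lemma
\ref{L4.3}, and there are at least two clusters. The kernel of $V(\by)$ is
spanned by a vector $\ba$ without zero coordinates. In particular, no two
columns of $V(\by)$ are equal, so $y_1,\ldots,y_k$ are distinct.

In case (i) this contradicts Lemma \ref{L5.3} (ii).

In case (ii) we note that every row of $V(\by)$ is a combination of the others.
By Lemma \ref{L5.2}, all cluster sums of $\ba$ vanish at every $\al_i$. So if we
replace the coordinates of $\ba$ outside $J_1$ by zero, we get another vector in
$\ker V(\by)$. It is not proportional to $\ba$, which is a contradiction.

In case (iii) we use Lemma \ref{L4.3} (i), by which $\by+t\bz$ solves
\eqref{2.2} for all $t\in\Z$. The product of all minors of order $k-1$ of
$V(\by+t\bz)$ has the shape $b_1\gamma_1^t+\cdots+b_s\gamma_s^t$ with distinct
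$\gamma_1,\ldots,\gamma_s\in L^*$. It is non-zero at $t=0$. Since the ordinary
Vandermonde determinant of $\gamma_1,\ldots,\gamma_s$ is non-zero, the product
cannot vanish at $s$ consecutive integers. Hence $\by+t\bz$ is admissible for
infinitely many $t$, contrary to the assumption. \qed

\section{Proofs of Theorems \ref{T2.2} and \ref{T1.2}}\label{s8}

Both theorems are deduced from the following construction.

\begin{proposition}\label{P8.1}
Let $r\geq 2$, let $m\geq 4$ be even, and let $\la$ be a positive integer. Let
$\al_1,\ldots,\al_r\in\C^*$ be solutions of
\begin{equation}\label{8.1}
\al^m-\al^{-m}=\la(\al+\al^{-1}),
\end{equation}
and put $\be_i:=-1/\al_i$. Assume that the $2r$ numbers $\al_i,\be_i$ are
pairwise inequivalent. Then \eqref{2.2} has infinitely many admissible solutions
for each of the following systems of $k$ numbers:
\\[0.1cm]
{\bf (i)} $\al_1,\be_1,\ldots,\al_r,\be_r$, if $r\geq 3$; here $k=2r$;
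\\
{\bf (ii)} $1,\al_1,\be_1,\ldots,\al_r,\be_r$, if $\la=1$; here $k=2r+1$.
\end{proposition}

\begin{proof}
As $\al_i/\be_i=-\al_i^2$, no $\al_i$ or $\be_i$ is a root of unity. So the
numbers in (ii) are pairwise inequivalent too. For $y\in\Z$ define the vectors
\[
\bu(y):=\Big(\frac{\al_i^y-\be_i^y}{\al_i-\be_i}\Big)_{1\leq i\leq r},\qquad
\bv(y):=\big(\al_i^y+\be_i^y\big)_{1\leq i\leq r}.
\]
From $\al_i\be_i=-1$ and \eqref{8.1} we get
\begin{equation}\label{8.2}
\begin{gathered}
\bu(0)=0,\qquad \bu(1)=(1,\ldots,1),\qquad \bu(m)=\la\bu(1),\\
\bu(-t)=\bu(t),\qquad \bv(-t)=-\bv(t)\qquad\text{for odd }t.
\end{gathered}
\end{equation}

\medskip\noindent
{\bf Step 1. Independence of some fixed vectors.}
Put $p_i:=\al_i+\be_i$, so that $\bv(1)=(p_1,\ldots,p_r)$. The squares $p_i^2$
are distinct, since $p_i=\pm p_h$ implies $\al_i\in\{\pm\al_h,\pm\be_h\}$.
Squaring \eqref{8.1} gives
\[
(\al_i^m+\be_i^m)^2=\la^2p_i^2+4\la^2+4 .
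\]
If $\bv(m)=B\bv(1)$, then $(B^2-\la^2)p_i^2=4\la^2+4$ for $i=1,2$, which is
impossible. So $\bv(1),\bv(m)$ are linearly independent.

Let $r\geq 3$. If $\al_i^m+\be_i^m=A+Bp_i$ for all $i$, then the polynomials
$(A+BX)^2$ and $\la^2X^2+4\la^2+4$ agree at three points, and hence are equal.
This gives $AB=0$, $A\neq 0$ and $B\neq 0$, which is absurd. Since $\bv(0)$ and
$\bv(1)$ are not proportional, it follows that $\bv(0),\bv(1),\bv(m)$ are
linearly independent.

\medskip\noindent
{\bf Step 2. Choice of the exponents.}
In case (i) put $s:=r-2$ and $\tilde\bu(y):=\bu(y)$. In case (ii) put $s:=r-1$
and $\tilde\bu(y):=(1,\bu(y))$. In both cases $s\geq 1$ and
$\tilde\bu(y)\in\C^{s+2}$. Below, terms in square brackets are present in case
(i) only. We choose odd integers $t_1<\cdots<t_s$, all greater than $m$, with the
following two properties.
\begin{itemize}
\item[(a)] For either choice of the sign, any $r$ of the $r+1$ vectors
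\[
[\bv(0)],\quad \bv(1),\quad \bv(m)\pm\la\bv(1),\quad \bv(t_1),\ \ldots,\ \bv(t_s)
\]
are linearly independent.
\item[(b)] The $s+1$ vectors $\tilde\bu(1),\tilde\bu(t_1),\ldots,\tilde\bu(t_s)$
are linearly independent, and remain so when any one coordinate is deleted.
\end{itemize}
This is done one $t_l$ at a time. The vectors in (a) that precede $\bv(t_1)$ are
independent by Step 1, and $\tilde\bu(1)$ has no zero coordinate. At each stage,
$\bv(t_l)$ and $\tilde\bu(t_l)$ have to avoid finitely many proper subspaces. A
non-zero linear form in $\bv(t)$ or in $\tilde\bu(t)$ is a non-trivial linear
combination of $1$, the $\al_i^t$ and the $\be_i^t$. So by Lemma \ref{L4.2},
every sufficiently large odd $t_l$ will do. In particular, there are infinitely
many choices for $t_s$. The set
\[
Y:=\{[0],\ \pm1,\ m,\ \pm t_1,\ \ldots,\ \pm t_s\}
\]
has $k$ elements. Let $V$ be the matrix \eqref{2.1} formed with our $k$ numbers
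and the exponents in $Y$.

\medskip\noindent
{\bf Step 3. The relation between the columns.}
A vector $(a_y)_{y\in Y}$ lies in $\ker V$ if and only if
\[
\sum_{y\in Y}a_y\bu(y)=0,\qquad \sum_{y\in Y}a_y\bv(y)=0,
\]
and, in case (ii), $\sum_ya_y=0$. By (b), the vectors
$\bu(1),\bu(t_1),\ldots,\bu(t_s)$ are independent. So by \eqref{8.2}, the first
equation is equivalent to
\begin{equation}\label{8.3}
a_1+a_{-1}+\la a_m=0,\qquad a_{t_l}+a_{-t_l}=0\quad(l=1,\ldots,s).
\end{equation}
In case (ii), these conditions imply $\sum_ya_y=0$. Given \eqref{8.3}, the second
equation is equivalent to each of
\begin{align*}
[a_0\bv(0)]+2a_1\bv(1)+a_m\big(\bv(m)+\la\bv(1)\big)
+2\sum_{l=1}^sa_{t_l}\bv(t_l)&=0,\\
[a_0\bv(0)]-2a_{-1}\bv(1)+a_m\big(\bv(m)-\la\bv(1)\big)
+2\sum_{l=1}^sa_{t_l}\bv(t_l)&=0 .
\end{align*}
By (a), it follows that $\ker V$ has dimension $1$ and is spanned by a vector
without zero coordinates.

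\medskip\noindent
{\bf Step 4. The relation between the rows.}
Let $\ell$ be a non-zero linear form on $\C^{s+2}$ that vanishes at the vectors
in (b). By (b), all its coefficients are non-zero. By \eqref{8.2} we have
$\ell(\tilde\bu(y))=0$ for every $y\in Y$; in case (ii) this uses $\la=1$.
Written out, this is a linear relation between the $k$ rows of $V$ in which no
coefficient is zero.

\medskip
Finally, add $t_s$ to all elements of $Y$ and arrange them in decreasing order.
This multiplies the rows of $V$ by non-zero constants and permutes the columns.
By Steps 3 and 4 we obtain an admissible solution of \eqref{2.2} with
$y_1=2t_s$. As $t_s$ can be arbitrarily large, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2.2}]
Put $r:=\lfloor k/2\rfloor$, $\la:=1$ and $m:=12r+4$. The solutions of
\eqref{8.1} are the roots of
\[
X^{2m}-X^{m+1}-X^{m-1}-1 .
\]
A non-zero root of a polynomial with four terms has multiplicity at most $3$. So
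there are at least $2m/3$ distinct solutions.

For $\al=e^{x+i\theta}$ with real $x,\theta$, equation \eqref{8.1} becomes
\[
\sinh mx\,\cos m\theta=\cosh x\,\cos\theta,\qquad
\cosh mx\,\sin m\theta=\sinh x\,\sin\theta .
\]
If $x=0$, then $\cos\theta=0$. So at most two solutions lie on the unit circle.
If $x\neq 0$, then
\[
A\cos^2\theta+B\sin^2\theta=1,\qquad\text{where }
A=\Big(\frac{\cosh x}{\sinh mx}\Big)^2,\quad
B=\Big(\frac{\sinh x}{\cosh mx}\Big)^2<1 .
\]
Thus $(A-B)\cos^2\theta=1-B\neq 0$, and $\cos^2\theta$ is determined by $x$.
Hence every circle centred at $0$ contains at most four solutions.

The set of solutions is stable under $\al\mapsto-1/\al$. So at least
$m/3-1\geq 4r$ solutions lie outside the unit circle. Among them we can choose
$\al_1,\ldots,\al_r$ with distinct absolute values. Then the numbers
$1,\al_i,-1/\al_i$ have pairwise distinct absolute values. We apply Proposition
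\ref{P8.1} (i) if $k$ is even, and Proposition \ref{P8.1} (ii) if $k$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.2}]
Write $k=2r$ with $r\geq 3$ odd, and put $m:=r+1$. Define
\[
\varphi(X):=\frac{X^m-X^{-m}}{X+X^{-1}}=\sum_{j=0}^r(-1)^jX^{r-2j},\qquad
P_\la(X):=X^r\varphi(X)-\la X^r .
\]
The polynomial $P_\la$ is monic of degree $k$ in $X$. As a polynomial in $X$ and
$\la$ it is irreducible, since it is linear in $\la$ with coprime coefficients.
By Hilbert's irreducibility theorem, $P_\la$ is irreducible over $\Q$ for
infinitely many positive integers $\la$.

Suppose that $P_\la$ has roots $\al$ and $\xi\al$, where $\xi\neq 1$ is a root
of unity. Then $\xi$ has degree at most $k^2$, which leaves finitely many
possibilities for $\xi$. The Laurent polynomial $\varphi(\xi X)-\varphi(X)$ is
non-zero, because $r$ and $r-2$ are coprime, and it vanishes at $\al$. So there
are only finitely many possibilities for $\al$, and hence for
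$\la=\varphi(\al)$. We conclude that for infinitely many positive integers
$\la$, the polynomial $P_\la$ is irreducible and $e(P_\la)=k$.

Fix such a $\la$. Since $\varphi(-1/X)=\varphi(X)$, and $\pm i$ are not roots of
$P_\la$, the roots form $r$ pairs $\al_j,-1/\al_j$. They satisfy \eqref{8.1}. By
Proposition \ref{P8.1} (i) and its proof, there are infinitely many admissible
solutions $\by$ with $y_1>\cdots>y_k=0$. For each of them, the complex multiples
of $P_\la$ with support in $\{y_1,\ldots,y_k\}$ form a space of dimension $1$,
spanned by a standard $k$-nomial. Divisibility by $P_\la$ is a system of linear
conditions over $\Q$, so this $k$-nomial has rational coefficients. It is a
minimal multiple of $P_\la$.
\end{proof}

\end{document}
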